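# Exact gain regions and optimal gains for extended PID control of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao and Guo proved that an extended PID controller regulates uncertain single-input affine systems of relative degree $n$ semi-globally, with gains at least quadratic in the uncertainty bound. We prove a version for multivariable, non-affine, time-varying plants. It needs no upper bound on the input gain, and its gains have the optimal order of growth. We then determine, for every $n$, exactly which gains give uniform global regulation in all dimensions. Exact regions were previously known for $n\le2$, where testing linear plants suffices; we show that this test fails for $n=3$. Finally, we find the asymptotically smallest admissible gains, which are products of cotangents.

## 1. Setting and previous results

After subtracting the setpoint from the output, the plant and the extended PID controller are

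$$
\dot x_1=x_2,\ \dots,\ \dot x_n=f(t,x,u),\qquad
u=-k_0\int_0^t x_1-\sum_{j=1}^n k_jx_j .
$$

Here $x_j,u\in\mathbb R^m$, $x=(x_1,\dots,x_n)$, $f$ is continuous, and the $k_j$ are real scalars. We assume $k_0\ne0$, which is necessary for rejecting constant disturbances. Put $K(s)=\sum_{j=0}^nk_js^j$.

Uncertainty is measured by a norm

$$
N(x)=\sum_{\alpha=1}^r N_\alpha(x),\qquad N_\alpha(x)^2=\sum_{j=1}^nL_{\alpha j}^2|x_j|^2,
$$

where $(L_{\alpha j})$ has no zero row or column. The usual choices are $L|x|$ (with $r=1$) and $\sum_jL_j|x_j|$ (with $r=n$). Fix $b>0$. Our hypothesis is that, for some unknown constant $u^*$,

$$
\langle f(t,x,u),u-u^*\rangle\ \ge\ b|u-u^*|^2-N(x)|u-u^*|. \tag{H}
$$

We use three classes of plants.

- $\mathcal H_m$ consists of all plants satisfying (H) everywhere.
- $\mathcal A_m$ consists of the smooth affine plants $f=a(x)+G(x)(u-u^*)$ with $|a|\le N$, $G$ bounded and $\operatorname{Sym}G\succeq bI$. Here $\operatorname{Sym}$ denotes the symmetric part.
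- $\mathcal J_m$ consists of the autonomous $C^1$ plants with $|(\partial_xf)\xi|\le N(\xi)$ for all $\xi$ and $\operatorname{Sym}\partial_uf\succeq bI$.

Both $\mathcal A_m$ and $\mathcal J_m$ lie in $\mathcal H_m$. For $\mathcal J_m$, take $u^*$ to be the zero of the strongly monotone map $f(0,\cdot)$.

Set $x_0=\int_0^tx_1+u^*/k_0$ and $X=(x_0,\dots,x_n)$. The closed loop is then

$$
\dot x_j=x_{j+1}\quad(0\le j<n),\qquad \dot x_n=f(t,x,u^*-v),\qquad v=\sum_{j=0}^nk_jx_j .
$$

We say that $k$ **regulates** a class at rate $\nu$ if all solutions are global and $|X(t)|\le Me^{-\nu t}|X(0)|$, with one $M$ for the whole class. Since $u^*$ is arbitrary, so is $X(0)$. We say that $k$ **contracts** a class at rate $\nu$ if the same estimate holds for the difference of any two solutions for the same plant, with arbitrary initial integrator states.

### Best previous results

**Semi-global regulation.** Zhao and Guo [1, Theorem 1] treat affine plants with $m=1$. The gains in the arXiv version satisfy

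$$
bk_n>\big(L_0c^2+(b_0-b)c/b\big)^2. \tag{1}
$$

Here $L_0$ bounds the growth of the nonlinearity on the operating region, $b_0$ bounds the input gain there, and $c\ge1$ depends on $n$. Qualitative high-gain results go back at least to [6, 7].

**Global regulation for every order.** Qu and Zhao [3], extending [2], give sufficient conditions for $\mathcal J_m$ with $N=L|x|$, and also allow noise. Their explicit rule implies $k_0,k_n>L/b$ and $k_j^2>2k_{j-1}k_{j+1}$. Thus $\log_2k_j+j^2/2$ is concave in $j$, which forces

$$
\max_jk_j\ge2^{(n^2-1)/8}L/b. \tag{2}
$$

**Exact regions.** Zhao [4] determined the region of uniform exponential regulation of $\mathcal J_m$ for $n\le2$, $m\ge2$ and $N=\sum_j L_j|x_j|$. He showed that it can be tested on linear plants. Zhao, Zhu and Guo [5] determined the region of asymptotic regulation for $n=2$, for scalar plants and for affine plants with symmetric Jacobians. I know of no exact region, and no sharp lower bound on the gains, for $n\ge3$.

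## 2. New results

### Semi-global regulation

Let $W(\omega)=\sum_{j=1}^n\omega^{2j}$. For a real monic Hurwitz polynomial $\kappa=\sum_j\kappa_js^j$ of degree $n$, define the finite numbers

$$
h=\sup_{\omega\in\mathbb R}\frac{\sqrt{W(\omega)}}{|\kappa(i\omega)|},\qquad
\rho=\sup_{\omega\in\mathbb R}\Big(-\operatorname{Re}\frac{(i\omega)^{n+1}}{\kappa(i\omega)}\Big).
$$

Letting $\omega\to\infty$ shows that $h\ge1$ and $\rho\ge\kappa_{n-1}>0$.

**Theorem 1.** For every such $\kappa$ and every $\delta>0$ there are $C\ge1$ and $\nu>0$ with the following property. Suppose (H) holds with $N=L|x|$ whenever $|x|\le R_1$, and let

$$
K=\frac\gamma b\,\kappa,\qquad \gamma\ge(1+\delta)(hL+\rho). \tag{3}
$$

Then every solution with $C|X(0)|<R_1$ is global and satisfies $|X(t)|\le Ce^{-\nu t}|X(0)|$. The constants $C,\nu$ are independent of $m,b,L,R_1,\gamma$, and are locally uniform in $\kappa$.

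Section 4 deduces the main theorem of [1] from this. In contrast to (1), the gains are linear in $L$ and involve no upper bound on the input gain.

### The exact gain region

Put $W_\alpha(s)=\sum_jL_{\alpha j}^2|s|^{2j}$. For $\theta\in(0,\infty)^r$ define

$$
\psi_\theta(s)=b+\operatorname{Re}\frac{s^{n+1}}{K(s)}-\frac12\sum_{\alpha=1}^r\Big(\theta_\alpha+\frac{W_\alpha(s)}{\theta_\alpha|K(s)|^2}\Big),
\qquad
\mu(\lambda)=\sup_\theta\inf_{\operatorname{Re}s=-\lambda}\psi_\theta(s).
$$

For $\lambda\ge0$ let

$$
\Omega_\lambda=\{k:\ k_n>0,\ \text{all zeros of }K\text{ have real part}<-\lambda,\ \mu(\lambda)>0\}.
$$

Finally, put $\ell=\min\{r+1,\lfloor n/2\rfloor+1\}$.

**Theorem 2.** Let $n\ge1$ and $\lambda\ge0$.

(a) If $k\in\Omega_\lambda$, there is $\nu>\lambda$ such that, for every $m$, $k$ regulates $\mathcal H_m$ and contracts $\mathcal J_m$ at rate $\nu$.

(b) If $k$ regulates $\mathcal A_m$ at a rate $\nu>\lambda$ for some $m\ge2\ell$, then $k\in\Omega_\lambda$.

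(c) If $k$ contracts $\mathcal J_m$ at a rate $\nu>\lambda$ for some $m\ge2\ell+1$, then $k\in\Omega_\lambda$.

(d) Suppose $k_n>0$, $K$ is Hurwitz, $\mu(0)<0$ and $m\ge2\ell$. Then some plant in $\mathcal A_m$ has a solution with $|x_1(t)|\to\infty$.

So $\Omega_0$ is the exact gain region, and the sets $\Omega_\lambda$ determine the worst-case decay rate. For the Euclidean bound used in [1, 3], four channels suffice in (b) for every $n$. For $n\le2$ and $N=\sum_jL_j|x_j|$, clearing denominators in $\psi_\theta$ gives the regions of [4].

### The smallest gains

Define $a_n=\cot\frac{\pi}{2n}$ and

$$
E_n(s)=\sum_{j=0}^{n-1}E_{n,j}s^j,\qquad E_{n,j}=\prod_{l=1}^j\cot\frac{l\pi}{2n}.
$$

For example, $E_2=1+s$ and $E_3=1+\sqrt3\,s+s^2$.

**Theorem 3.** In (a)–(c), let $N=L|x|$.

(a) For $\varepsilon>0$, the polynomial $\kappa=(s+\varepsilon)E_n$ is monic and Hurwitz, with $h=1$ and $\rho=a_n+\varepsilon$. The gains $K=\gamma\kappa/b$ belong to $\Omega_0$ if and only if $\gamma>L+a_n+\varepsilon$.

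(b) Let $m\ge2$. If $k$ stabilizes every linear plant $f=Ax+bu$ with $\|A\|\le L$, then
$$
k_j>\frac Lb\,E_{n,j-1}\qquad(1\le j\le n).
$$

(c) For $m=1$, the same hypothesis implies
$$
1+b\sum_{j=0}^nk_j\ \ge\ \frac{L\,E_n(1)}{2+\sqrt3}.
$$

(d) Let $m=1$, $p>1$ and $R\ge1$. Consider all smooth plants $f=a(x)+bu$ with $|a(x)|\le|x|^p$. To drive $x_1$ to zero for all of them from all $|x(0)|\le R$, it is necessary that $1+b\sum_j|k_j|\ge R^{p-1}$. Theorem 1 achieves this with gains $O(R^{p-1})$.

For $m\ge2$, parts (a) and (b) bound the infimum over all gains that regulate $\mathcal J_m$, or $\mathcal H_m$:

$$
\frac Lb\prod_{l=1}^{j-1}\cot\frac{l\pi}{2n}\ \le\ \inf k_j\ \le\ \frac{L+a_n}{b}\prod_{l=1}^{j-1}\cot\frac{l\pi}{2n}.
$$

One design approaches all the upper bounds simultaneously, so it is asymptotically optimal in each of $k_1,\dots,k_n$ as $L\to\infty$. For single-input plants, its total gain is asymptotically optimal within the factor $2+\sqrt3$, whatever $n$ is.

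We also show that $E_n(1)^{1/n}\to e^{2\mathsf G/\pi}\approx1.79$, where $\mathsf G$ is Catalan's constant. The optimal gains therefore grow exponentially in $n$, whereas (2) is super-exponential. In the setting of (d), the rule (1) needs gains of order at least $R^{2(p-1)}$.

### Linear plants do not suffice at order three

**Proposition 4.** Let $n=3$, $b=1$, and let $N$ be either $|x|$ or $|x_1|+|x_2|+|x_3|$. Put

$$
K(s)=\tfrac{10}{9}\,T(s+T)(s+q)^2,\qquad T=100,\quad q=\frac1{2T^2}.
$$

These gains stabilize every linear plant in $\mathcal J_m$, for every $m$. Nevertheless, some plant in $\mathcal A_4$ has a solution with $|x_1(t)|\to\infty$.

**Scope.** For $m<2\ell$, Theorem 2 gives only sufficiency. For $\mathcal J_m$, its necessity statement concerns contraction rather than regulation alone. The lower bounds in Theorem 3 have neither restriction.

**Sources of the methods.** Sufficiency uses the Kalman–Yakubovich–Popov (KYP) lemma and a standard form of high-gain Lyapunov function; compare [2–4, 6]. The necessity proof is inspired by the use of several frequencies in [9], and by the observation in [10] that a frequency test can become exact when the number of channels is increased.

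## 3. A dissipation lemma

Write $K=k_n\kappa$ with $k_n>0$ and $\kappa$ monic. Put

$$
\gamma=bk_n,\qquad \eta=(x_0,\dots,x_{n-1}),\qquad \sigma=\sum_{j=0}^n\kappa_jx_j,\qquad
S(X)=\Big\langle\sigma,\sum_{j<n}\kappa_jx_{j+1}\Big\rangle .
$$

The pair $(\eta,\sigma)$ is a linear coordinate system for $X$. Since $u-u^*=-k_n\sigma$, hypothesis (H) gives

$$
\frac12\frac d{dt}|\sigma|^2\le-\gamma|\sigma|^2+N(x)|\sigma|+S(X). \tag{4}
$$

Quadratic forms in scalar variables $x_0,\dots,x_n$ are extended to vector variables by summing over channels, and to complex variables as Hermitian forms. For such a form $Q$, write $\widehat Q(s)=Q(1,s,\dots,s^n)/|\kappa(s)|^2$. Since $\sum_{j<n}\kappa_js^{j+1}=s\kappa(s)-s^{n+1}$,

$$
\widehat S(s)=\operatorname{Re}s-\operatorname{Re}\frac{s^{n+1}}{\kappa(s)}. \tag{5}
$$

**Lemma 5.** Suppose all zeros of $\kappa$ have real part less than $-\lambda$. Let $Q$ be a real quadratic form with $Q\ge0$ on $\{\sigma=0\}$ and $\sup_{\operatorname{Re}s=-\lambda}\widehat Q(s)<0$. Then there are a positive definite form $P(\eta)$ and $c>0$ such that

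$$
\dot P+2\lambda P+Q\le-c|X|^2,
$$

where $\dot P$ is computed from $\dot x_j=x_{j+1}$, $j<n$.

*Proof.* The strict KYP lemma [8, Theorem 1] states the following. Suppose $A$ has no imaginary eigenvalues and $Q((i\omega I-A)^{-1}B,1)<0$ for all $\omega\in\mathbb R\cup\{\infty\}$. Then there is a real symmetric $\Pi$ such that $2\eta^\top\Pi(A\eta+B\sigma)+Q(\eta,\sigma)$ is negative definite.

In each channel $\dot\eta=A_0\eta+B\sigma$, where $A_0$ is the companion matrix of $\kappa$ and $B$ is the last unit vector. Moreover,
$$
(sI-A_0)^{-1}B=(1,s,\dots,s^{n-1})^\top/\kappa(s).
$$
So the KYP lemma applies to the Hurwitz matrix $A=A_0+\lambda I$. Setting $\sigma=0$ gives $A^\top\Pi+\Pi A\prec0$, hence $\Pi\succ0$. Take $P=\eta^\top\Pi\eta$. ∎

## 4. Semi-global regulation

### Proof of Theorem 1

All constants in this proof are positive and depend only on $\kappa$ and $\delta$. By (5) and Lemma 5 with $\lambda=0$, there are positive definite forms $P_0(\eta),P_1(\eta)$ with

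$$
\begin{aligned}
\dot P_0+S&\le(1+\delta)\rho|\sigma|^2-c|X|^2,\\
\dot P_1+|x|^2&\le(1+\delta)h^2|\sigma|^2-c|X|^2.
\end{aligned} \tag{6}
$$

Let $V=\frac12|\sigma|^2+P_0+\frac L{2h}P_1$. Then

$$
c_1(1+L)|\eta|^2\le V\le c_2(1+L)|X|^2 .
$$

Work on the maximal initial interval on which $|x|<R_1$. Combine (3), (4), (6) and the inequality $L|x||\sigma|\le\frac L{2h}(|x|^2+h^2|\sigma|^2)$. This gives

$$
\dot V\le\Big[-\gamma+\big(1+\tfrac\delta2\big)hL+(1+\delta)\rho\Big]|\sigma|^2-c\Big(1+\frac L{2h}\Big)|X|^2\le-c_3(1+L)|X|^2 .
$$

With $\nu=\min\{c_3/(2c_2),\,\delta\rho/4\}$ we get $\dot V\le-2\nu V$. The factors $1+L$ cancel, so

$$
|\eta(t)|\le C_1e^{-\nu t}|X(0)|. \tag{7}
$$

It remains to bound $\sigma$ independently of $L$. Since $x_n=\sigma-\sum_{j<n}\kappa_jx_j$, we have

$$
|x|\le|\sigma|+C_2|\eta|,\qquad S\le\kappa_{n-1}|\sigma|^2+C_2|\sigma||\eta|.
$$

Put $\Lambda=\delta(L+\rho)$, so that $\Lambda\ge4\nu$. Because $h\ge1$ and $\rho\ge\kappa_{n-1}$, condition (3) gives $\gamma-L-\kappa_{n-1}\ge\Lambda$. Also $C_2(1+L)\le C_3\Lambda$ for a suitable $C_3$. Hence (4) yields

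$$
\frac d{dt}|\sigma|^2\le-2\Lambda|\sigma|^2+2C_3\Lambda|\sigma||\eta|\le-\Lambda|\sigma|^2+\Lambda C_3^2|\eta|^2 .
$$

Using (7) and $\Lambda/(\Lambda-2\nu)\le2$, we obtain

$$
|\sigma(t)|^2\le e^{-2\nu t}\big(|\sigma(0)|^2+2C_1^2C_3^2|X(0)|^2\big).
$$

Together with (7), this proves $|X(t)|\le Ce^{-\nu t}|X(0)|$. If $C|X(0)|<R_1$, the solution never reaches $|x|=R_1$. It is bounded and therefore global.

Finally, $h$ and $\rho$ depend continuously on $\kappa$. The inequalities (6) thus persist near $\kappa$ with the same $P_0,P_1$ and with $c/2$ in place of $c$. This proves local uniformity. ∎

### Deduction of the main theorem of [1]

That theorem concerns a smooth single-input affine system with state $\xi\in\mathbb R^n$, output $y$ and uniform relative degree $n$. Write $\Phi(\xi)=(y,\dot y,\dots,y^{(n-1)})$, whose Jacobian is invertible, and $y^{(n)}=F(\xi)+G(\xi)u$. Let $H=(F,G)$ and $z^*=(y^*,0,\dots,0)$. The assumptions of [1] are as follows.

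- **(A)** $G\ge b$.
- **(B)** $|\Phi(\xi)|\le\tau_1(|\xi|)$ and $|H|\le\tau_1(|\Phi|)$. For some $\xi^*$ with $\Phi(\xi^*)=z^*$, one has $|H(\xi)-H(\xi^*)|\le\tau_2(|\Phi(\xi)-z^*|)$. Here $\tau_1,\tau_2$ are increasing and $\tau_2(s)=O(s)$ at $0$.
- Either **(C)** $\|D\Phi(\xi)^{-1}\|\le N_1|\xi|\log|\xi|+N_2$ for constants $N_1,N_2>0$, or **(C′)** $\Phi$ is a global diffeomorphism.

In fact (C) implies (C′). The Hadamard–Lévy theorem [11] says that a $C^1$ map of $\mathbb R^n$ is a global diffeomorphism if $\|D\Phi(\xi)^{-1}\|\le w(|\xi|)$ for a positive nondecreasing $w$ with $\int^\infty ds/w(s)=\infty$. So $x=\Phi(\xi)-z^*$ is a global coordinate in both cases.

Let $u^*=-F(\xi^*)/G(\xi^*)$. Then
$$
|u^*|\le U:=\tau_1(|y^*|)/b,\qquad |F+Gu^*|\le\sqrt{1+U^2}\,\tau_2(|x|).
$$
Given $R>0$, put

$$
R_1=2C\Big(\tau_1(R)+|y^*|+\frac{bU}{\rho\kappa_0}\Big),\qquad
L=\sqrt{1+U^2}\sup_{0<s\le R_1}\frac{\tau_2(s)}s .
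$$

Then (H) holds for $|x|\le R_1$. The gains (3) have $k_0\ge\rho\kappa_0/b$, so $|\xi(0)|\le R$ implies $C|X(0)|<R_1$. Theorem 1 gives exponential regulation, and varying $\kappa$ and $\gamma$ gives an open unbounded set of gains.

Since $\Phi^{-1}$ is Lipschitz on balls, also $\xi(t)\to\xi^*$ exponentially. Theorem 1 of [1] asserts state convergence only under (C′), and gives no rate for it.

## 5. Proof of Theorem 2

### Part (a)

Choose $\theta$ with $\inf_{\operatorname{Re}s=-\lambda}\psi_\theta>0$, and put

$$
Q=(\lambda-bk_n)|\sigma|^2+S+\frac12\sum_\alpha\Big(k_n\theta_\alpha|\sigma|^2+\frac{N_\alpha(x)^2}{k_n\theta_\alpha}\Big).
$$

By (5), $\widehat Q=-k_n\psi_\theta$ on $\operatorname{Re}s=-\lambda$. Also $Q\ge0$ when $\sigma=0$. Take $P$ from Lemma 5 and let $V=\frac12|\sigma|^2+P$, which is positive definite in $X$. By (4) and the arithmetic–geometric mean inequality,

$$
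\dot V+2\lambda V\le Q+\dot P+2\lambda P\le-c|X|^2 .
$$

This proves regulation at a rate $\nu>\lambda$, with constants independent of $m$.

For $f\in\mathcal J_m$ we have

$$
\langle f(x,u)-f(\tilde x,\tilde u),u-\tilde u\rangle\ge b|u-\tilde u|^2-N(x-\tilde x)|u-\tilde u|.
$$

So the difference of two solutions also satisfies (4), and the same $V$ proves contraction.

### Parts (b) and (c)

Assume the hypothesis of (b) or of (c).

**Step 1: the zeros of $K$.** The plants $f=\beta(u-u^*)$ with $\beta\ge b$ belong to both classes. So all zeros of $s^{n+1}+\beta K(s)$ have real part at most $-\nu$. In particular, all $k_j$ are positive. Letting $\beta\to\infty$ in $K+s^{n+1}/\beta$ and using Hurwitz's theorem, we find that all zeros of $K$ have real part at most $-\nu$.

It remains to prove $\mu(\lambda)>0$. Suppose $\mu(\lambda)\le0$, and fix $\tau\in(\lambda,\nu)$.

**Step 2: $\mu(\tau)<0$.** The rational functions $s^{n+1}/K-s/k_n$ and $s^j/K$, $j\le n$, are proper and have no poles in $\operatorname{Re}s\ge-\tau$. Hence $\psi_\theta(s)-\operatorname{Re}s/k_n$ is superharmonic on that half-plane and continuous at infinity. The minimum principle gives

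$$
\inf_{\operatorname{Re}s=-\lambda}\psi_\theta+\frac\lambda{k_n}\ \ge\ \inf_{\operatorname{Re}s=-\tau}\psi_\theta+\frac\tau{k_n}.
$$

Thus $\mu(\tau)\le\mu(\lambda)-(\tau-\lambda)/k_n<0$.

**Step 3: reduction to $\ell$ frequencies.** Let $\mathcal C$ be the closed convex hull of the bounded curve

$$
\Big(\operatorname{Re}\frac{s^{n+1}}K,\ \frac{W_1}{|K|^2},\dots,\frac{W_r}{|K|^2}\Big),\qquad \operatorname{Re}s=-\tau .
$$

The function $b+w_0-\frac12\sum_\alpha(\theta_\alpha+w_\alpha/\theta_\alpha)$ is affine in $w\in\mathcal C$ and concave in $\theta$. Since $\mathcal C$ is compact and convex, the minimax theorem gives

$$
\mu(\tau)=\min_{w\in\mathcal C}\Big(b+w_0-\sum_{\alpha=1}^r\sqrt{w_\alpha}\Big). \tag{8}
$$

By continuity, the bracket is negative at a finite convex combination of points of the curve. Let $s_i$ be the corresponding points and $\pi_i>0$ the weights. With $d_i=\pi_i/|K(s_i)|^2$ we get

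$$
\sum_id_i\Big(b|K(s_i)|^2+\operatorname{Re}\big(s_i^{n+1}\overline{K(s_i)}\big)\Big)
<\Big(\sum_id_i|K(s_i)|^2\Big)^{1/2}\sum_\alpha\Big(\sum_id_iW_\alpha(s_i)\Big)^{1/2}. \tag{9}
$$

We can reduce the number of points in two ways.

- By the Fenchel–Bunt theorem, each point in the convex hull of a connected subset of $\mathbb R^{r+1}$ is a convex combination of at most $r+1$ of its points.
- On the line $s=-\tau+i\omega$, every function summed in (9) is a polynomial of degree at most $n$ in $\omega^2$. Gaussian quadrature for the measure $\sum_id_i\delta_{\omega_i^2}$ reproduces all these sums with positive weights and at most $\lfloor n/2\rfloor+1$ nodes in $[0,\infty)$.

So (9) holds with at most $\ell$ points.

**Step 4: a slowly decaying trajectory.** Identify $\mathbb C^\ell$ with $\mathbb R^{2\ell}$, and pad with zeros as needed. For $t\in\mathbb R$ define

$$
x_0(t)=\big(\sqrt{d_i}\,e^{s_it}\big)_i,\qquad x_j=x_0^{(j)},\qquad v=\sum_jk_jx_j .
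$$

Each $|x_j|$, and also $|v|$, is a positive constant times $e^{-\tau t}$. Likewise, $\langle\dot x_n,v\rangle$ is a constant times $e^{-2\tau t}$. Inequality (9) says that $\langle\dot x_n,v\rangle+b|v|^2<N(x)|v|$. Hence there are $b'>b$ and $\vartheta\in(0,1)$ such that, for all $t$,

$$
\langle\dot x_n,v\rangle+b'|v|^2\le\vartheta N(x)|v|. \tag{10}
$$

The norm $N$ is smooth at $x(t)$, since every $x_j(t)\neq0$. Define the smooth functions

$$
A(t)=\vartheta\,\frac v{|v|}\nabla N(x)^\top,\qquad z=Ax-\dot x_n,\qquad
B(t)=\frac{\langle z,v\rangle I+zv^\top-vz^\top}{|v|^2}.
$$

A norm satisfies $\nabla N(x)^\top x=N(x)$ and $|\nabla N(x)^\top\xi|\le N(\xi)$. So (10) gives $\langle z,v\rangle\ge b'|v|^2$. Also $Bv=z$. Therefore

$$
|A(t)\xi|\le\vartheta N(\xi),\qquad \operatorname{Sym}B(t)\succeq b'I,\qquad \dot x_n=A(t)x-B(t)v. \tag{11}
$$

Both $A$ and $B$ are bounded. It remains to realize this trajectory with autonomous plants. Fix $T>0$.

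**Step 5: proof of (b).** Write $R_*=|x(0)|$ and $\varphi(x)=\tau^{-1}\log(R_*/|x|)$, so that $\varphi(x(t))=t$. Choose a smooth $\chi(x)\in[0,1]$ that vanishes near $0$ and equals $1$ on $x([0,T])$. Put

$$
f(x,u)=\chi A(\varphi(x))x+\big[(1-\chi)bI+\chi B(\varphi(x))\big](u-u^*),\qquad u^*=k_0x_0(0). \tag{12}
$$

By (11), $f\in\mathcal A_m$, and $X(t)$ solves its closed loop on $[0,T]$. Regulation gives $e^{-\tau T}\le Me^{-\nu T}$, with $M$ independent of $T$. This is false for large $T$.

**Step 6: proof of (c).** Carry out Step 4 in the first $m-1$ channels, and write $Z=(x,u)$ for their plant states and inputs. The last channel will serve as a clock. Write $Z_c=(x_c,u_c)$ for its state and input, and give it the dynamics $\dot x_{c,n}=b'u_c$.

Since $k_0\ne0$, $Z_c$ is a linear coordinate system for the closed loop of this channel. That closed loop is linear, and it is asymptotically stable by Step 1. Fix a nonzero solution $Z_c(t)$. A quadratic Lyapunov function has strictly negative derivative along it. So there is a smooth compactly supported function $\varphi$ with $\varphi(Z_c(t))=t$ on $[0,T]$.

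For $\varepsilon>0$, choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[\varepsilon,\infty)$, and satisfies $|s\chi'(s)|\le\varepsilon$. This is possible because $\int_0^\varepsilon ds/s=\infty$. Define

$$
f=\Big(b'u+\chi(|Z|)\big[A(\varphi(Z_c))x+(B(\varphi(Z_c))-b'I)u\big],\ \ b'u_c\Big).
$$

With $T$ fixed, the terms that come from differentiating $\chi$ or $\varphi$ are uniformly $O(\varepsilon)$. The state and input Jacobians of $f$ are therefore

$$
\operatorname{diag}(\chi A,0)+O(\varepsilon)
\qquad\text{and}\qquad
\operatorname{diag}\big((1-\chi)b'I+\chi B,\ b'\big)+O(\varepsilon).
$$

Since $\vartheta<1$, $b'>b$ and $N$ is a norm, (11) shows that $f\in\mathcal J_m$ for small $\varepsilon$.

Take two trajectories with the same clock $Z_c(t)$. In the first $m-1$ channels, let one be $0$ and the other $cX(t)$. For small $c>0$ we have $\chi=1$ along both, so both solve the closed loop on $[0,T]$. Contraction again gives $e^{-\tau T}\le Me^{-\nu T}$, which is false for large $T$.

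### Part (d)

Step 3 with $\tau=0$ gives (9) with at most $\ell$ points on the imaginary axis. The inequality is strict, so it survives a small common shift of these points to the right. Now apply Step 4 with $\tau<0$. In (12), take $\chi=1$ on $\{|x|\ge R_*\}$. The resulting plant lies in $\mathcal A_m$, and $X(t)$ solves its closed loop for all $t\ge0$. Along this solution $|x_1(t)|$ grows exponentially. ∎

## 6. Proof of Theorem 3

**Lemma 6.** The polynomial $E_n$ is monic and Hurwitz. For real $\omega$,

$$
|E_n(i\omega)|^2=\sum_{j=0}^{n-1}\omega^{2j},\qquad -\operatorname{Re}\frac{(i\omega)^n}{E_n(i\omega)}\le a_n .
$$

*Proof.* Let $\zeta=e^{i\pi/n}$ and $E(s)=\prod_{l=1}^{n-1}(s-i\zeta^l)$. This polynomial is real, monic and Hurwitz, and

$$
|E(i\omega)|^2=\prod_{l=1}^{n-1}|\omega-\zeta^l|^2=\frac{\omega^{2n}-1}{\omega^2-1}.
$$

In particular $E(0)=1$. Shifting the index in the product gives $(\zeta s+i)E(\zeta s)=(i-s)E(s)$. Comparing coefficients, the coefficient of $s^j$ in $E$ equals that of $s^{j-1}$ times

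$$
\frac{1+\zeta^j}{i(1-\zeta^j)}=\cot\frac{j\pi}{2n}.
$$

Thus $E=E_n$.

The left side of the claimed inequality is $0$ for $n=1$ and $\omega^2/(1+\omega^2)$ for $n=2$. These cases follow since $a_1=0$ and $a_2=1$.

Let $n\ge3$. By symmetry we may take $\omega=1/t>0$. The zeros of $E$ are closed under inversion, so $E(s)=s^{n-1}E(1/s)$. Hence

$$
-\operatorname{Re}\frac{(i\omega)^n}{E(i\omega)}=\frac{\sin\phi(t)}{t\,|E(it)|},
$$

where $\phi(t)$ is the continuous argument of $E(it)$ with $\phi(0)=0$. If $t\ge1/a_n$, this is at most $a_n$.

Otherwise $t^2<1/3$. With $\theta_l=l\pi/n$,

$$
0<\phi'(t)=\sum_{l=1}^{n-1}\frac{\sin\theta_l}{1-2t\cos\theta_l+t^2}=\sum_{j\ge1}t^{j-1}\sum_{l=1}^{n-1}\sin j\theta_l .
$$

The inner sum is $0$ for even $j$. For odd $j$ it equals $\cot\frac{j\pi}{2n}\le a_n$. Therefore

$$
0\le\frac{\phi(t)}t\le a_n\Big(1+\frac{t^2}{3(1-t^2)}\Big)\le a_n\Big(1+\frac{t^2}2\Big)\le a_n\sqrt{1+t^2+t^4}\le a_n|E(it)| .
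$$

Since $\sin\phi\le\phi$, the inequality follows. ∎

The product formula also gives the growth rate stated in Section 2. By Riemann sums and the Fourier series of $\log|1-e^{i\theta}|$,

$$
\frac1n\log E_n(1)\to\frac1\pi\int_{\pi/2}^{3\pi/2}\log|1-e^{i\theta}|\,d\theta=\frac2\pi\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2}=\frac{2\mathsf G}\pi .
$$

**Part (a).** By Lemma 6, $|\kappa(i\omega)|^2\ge\omega^2|E_n(i\omega)|^2=W(\omega)$, so $h=1$. Next,

$$
\frac{s^{n+1}}\kappa=\frac{s^n}{E_n}-\varepsilon\frac{s^n}\kappa ,
$$

and $|s^n/\kappa|\le1$ on the imaginary axis. Thus $\rho\le a_n+\varepsilon=\kappa_{n-1}\le\rho$.

For $\gamma>0$, the choice $\theta=bL/\gamma$ gives $\psi_\theta(i\omega)\ge b\big(1-(L+\rho)/\gamma\big)$ for all $\omega$. For every $\theta$, the limit of $\psi_\theta(i\omega)$ as $\omega\to\infty$ is at most this number. So $\mu(0)=b\big(1-(L+\rho)/\gamma\big)$, which proves (a).

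**Part (b).** Let $D(s)=s^{n+1}+bK(s)$, and identify two channels with $\mathbb C$. The hypothesis implies that $D(s)-\sum_{j=1}^n z_js^j$ is Hurwitz for every $z\in\mathbb C^n$ with $|z|\le L$. Hence $D$ is Hurwitz and

$$
|D(i\omega)|>L\sqrt{W(\omega)}=L\,|i\omega E_n(i\omega)|\qquad(\omega\in\mathbb R).
$$

For $0\le t\le1$, the monic polynomial $D-tLsE_n$ therefore has no imaginary zeros. By continuity of zeros, $D-LsE_n$ is Hurwitz. Its coefficients $bk_j-LE_{n,j-1}$ are thus positive.

**Part (c).** For $n=1$, stability requires $k_0>0$ and $bk_1>L$, which suffices.

Let $n\ge2$, and split $W=W_e+W_o$ according to the parity of $j$. Fix $\omega\ne0$. As $z$ ranges over the real ball $|z|\le L$, the values $\sum_jz_j(i\omega)^j$ fill an ellipse with semi-axes $L\sqrt{W_e}$ and $L\sqrt{W_o}$. So

$$
|D(i\omega)|^2>L^2\min(W_e,W_o).
$$

Every index in $\{1,\dots,n\}$ has a neighbour of the opposite parity in that set. Thus each of $W_e,W_o$ is at most $\omega^2+\omega^{-2}$ times the other, and

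$$
\omega^2W\le(1+\omega^2+\omega^4)\min(W_e,W_o).
$$

By Lemma 6, the proper rational function $Ls^2E_n/(DE_3)$ has modulus at most $1$ on the imaginary axis. It has no poles in the closed right half-plane. The maximum principle at $s=1$ gives $LE_n(1)\le(2+\sqrt3)D(1)$, as claimed.

**Part (d).** Choose an admissible $a$ with $a(x)=|x|^p$ for $|x|\ge1$. Start from $x_0=\dots=x_{n-1}=0$ and $x_n=R$, and suppose $1+b\sum_j|k_j|<R^{p-1}$.

As long as $x_n\ge R$ and $|x_j|\le x_n$ for all $j<n$, we have

$$
\dot x_n\ge\Big(R^{p-1}-b\sum_j|k_j|\Big)x_n>x_n,\qquad
|x_j(t)|\le\int_0^tx_n\le x_n(t)-R .
$$

These conditions therefore persist. Either the solution escapes in finite time, or $x_n\ge Re^t$ for all $t$ and $x_1\to\infty$. This proves the lower bound.

For the upper bound, apply Theorem 1 with $u^*=0$, $R_1=2CR$ and $L=R_1^{p-1}$. ∎

## 7. Proof of Proposition 4

For $s=i\omega$ with $\omega>0$, we have $|s^2/(s+q)^2-1|\le2q/\omega$ and $|s^2/(s+T)|\le\omega$. Hence

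$$
\Big|\operatorname{Re}\frac{s^4}{K}+0.9\,\frac{\omega^2}{\omega^2+T^2}\Big|\le\frac{2q}T=10^{-6}.
$$

Also,

$$
\frac{\omega+\omega^2+\omega^3}{|K|}\le0.9\Big(\frac{2q\omega}{\omega^2+q^2}+\frac1{T^2}+\frac1T\Big).
$$

Both $\omega^2/(\omega^2+T^2)$ and $2q\omega/(\omega^2+q^2)$ are at most $1$. The first is at most $10^{-4}$ for $\omega\le1$, and the second is at most $10^{-4}$ for $\omega\ge1$. So the function

$$
g(s)=1+\operatorname{Re}\frac{s^4}{K(s)}-\frac{|s|+|s|^2+|s|^3}{|K(s)|}
$$

is at least $0.09$ on the imaginary axis. The minimum principle, applied to $g-\operatorname{Re}s/k_3$ as in Step 2, gives $g\ge0.09$ on $\operatorname{Re}s\ge0$.

For either norm, a linear plant $f=\sum_jA_jx_j+Bu$ in $\mathcal J_m$ has $\|A_j\|\le1$ and $\operatorname{Sym}B\succeq I$. A closed-loop eigenvalue $s$ satisfies

$$
s^4+K(s)\,\xi^*B\xi=\sum_{j=1}^3s^j\,\xi^*A_j\xi
$$

for some complex unit vector $\xi$. If $\operatorname{Re}s\ge0$, dividing by $K(s)$ and taking real parts gives $g(s)\le0$, a contradiction. So every such linear plant is stabilized.

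Now take $N=|x|$. In (8) with $\tau=0$, put weight $3/4$ on the limit $\omega\to\infty$ and weight $1/4$ on $\omega=q$. At infinity, $\operatorname{Re}(s^4/K)\to-k_2/k_3^2\le-0.9$. At $\omega=q$,

$$
\operatorname{Re}\frac{s^4}K\le10^{-6},\qquad \frac{\sqrt W}{|K|}\ge\frac{0.9\,T}{\sqrt{T^2+q^2}}>0.89 .
$$

Thus $\mu(0)\le1-0.675+10^{-6}-0.445<0$. Theorem 2(d), with $\ell=2$, gives the required plant in $\mathcal A_4$. It is also admissible for the larger norm $|x_1|+|x_2|+|x_3|$. ∎
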